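\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\mathrm{tp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Projective Approximations, Trees and Admissible Rules\\ in Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all intermediate logics that have projective approximations, without assuming any form of Kripke completeness. They are countably many, and each is a finitely axiomatizable logic of finite trees. It follows that having projective approximations is a decidable property of finitely axiomatized logics. We also obtain a basis for the admissible rules of every such logic, and the list of the varieties of Heyting algebras in which finitely generated subalgebras of free algebras are projective.
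\end{abstract}

\section{Introduction}

Much of what is known about unification and admissible rules in non-classical logics rests on projective formulas. A projective formula has a most general unifier, and its admissible consequences are just its derivable ones. Ghilardi~\cite{G99} proved that in intuitionistic logic $\IPC$ every formula $\varphi$ has a \emph{projective approximation}: a finite set of projective formulas, each implying $\varphi$, such that every unifier of $\varphi$ unifies one of them. Finitary unification follows at once, and Iemhoff~\cite{Iem} used this theorem to prove that Visser's rules form a basis for the admissible rules of $\IPC$.

The method has been carried over to some other intermediate logics. It works for the Gabbay--de Jongh logics of bounded branching~\cite{GI}, for the logic $\mathbf{BD}_2$ of depth two~\cite{Gou}, and for the extensions of G\"odel--Dummett logic, where all unifiable formulas are projective~\cite{Wro}. It cannot work everywhere, since some intermediate logics have nullary unification~\cite{G04}. Which of the continuum many intermediate logics have projective approximations?

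The closest earlier results are due to Dzik, Kost and Wojtylak~\cite{DKW22,DKW25}. They give a criterion, in terms of maps between classes of models, for \emph{locally tabular} logics. They prove that the \emph{unitary} logics with projective approximations are the extensions of G\"odel--Dummett logic. They also identify the logics \emph{all of whose extensions} have projective approximations. None of these results covers $\IPC$ or the Gabbay--de Jongh logics.

We answer the question in general. Call \emph{profile} of a point of a finite poset the pair $(a,b)$, where $a$ counts its non-maximal immediate successors and $b$ counts the maximal ones. Theorem~\ref{thm:main} says that an intermediate logic has projective approximations if and only if it is one of the following:
\begin{itemize}
\item the logic of a class of \emph{brooms}, that is, of finite chains with an antichain on top (this is the hereditary case of~\cite{DKW25});
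\item the logic of all finite trees with profiles in $I$, where $I\subseteq\NN^2$ contains $(1,1)$ and is downward closed in the order that compares both $a$ and $a+b$.
\end{itemize}
Thus the existence of projective approximations, a purely syntactic condition, implies the finite model property, finite axiomatizability and decidability. The same logics are obtained if approximations are allowed to be infinite. Moreover, there is an algorithm that tells from a finite axiomatization whether a logic has projective approximations. No such algorithm exists for the finite model property or for decidability themselves~\cite[Ch.~17]{CZ}.

The proof compares two bounds. An \emph{arbitrary} intermediate logic contains a logic of trees that can be read off from its frames of depth at most three. Conversely, suppose that a logic with projective approximations omits one of these trees. Outside the case of brooms, we place the branches of the missing tree inside a universal model and use them to define a unifier that no projective formula accounts for.

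After reviewing some background, we introduce the logics of trees and prove the first bound. We then prove the classification, and apply it to admissible rules and to subalgebras of free algebras. Only basic Kripke semantics is assumed, as presented in~\cite{CZ}.

\section{Review of Universal Models and Projective Formulas}\label{sec:review}

An \emph{intermediate logic} is a consistent set $L\supseteq\IPC$ of formulas closed under modus ponens and substitution. We write $\psi\vdash_L\varphi$ for $\psi\to\varphi\in L$. The symbols $\ux,\uy$ denote finite sets of variables.

A \emph{frame} is a poset. We say that $w$ \emph{sees} $u$ if $w\le u$, and we write $\up w$ for the set of points seen by $w$. Maximal points of a frame are called \emph{final}. A \emph{p-morphism} is a map $f$ with $f(\up w)=\up f(w)$ for all $w$. An \emph{$L$-frame} is a frame validating $L$, and an \emph{$L$-model} is a Kripke model on an $L$-frame. Upsets and p-morphic images of $L$-frames are $L$-frames. The finite model property is abbreviated to \emph{fmp}. A logic is \emph{locally tabular} if it has finitely many non-equivalent formulas in each $\ux$; all extensions of such a logic have the fmp.

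Every finite rooted frame $F$ has a \emph{Jankov formula} $J(F)$ with the following two properties~\cite[Ch.~9, 10]{CZ}. A finite frame refutes $J(F)$ iff one of its rooted upsets has $F$ as a p-morphic image. For every intermediate logic $L$, we have $J(F)\notin L$ iff $F$ is an $L$-frame.

The \emph{canonical model} $X_L(\ux)$ consists of the prime $L$-theories in the variables $\ux$, ordered by inclusion. It is an upset of $X_{\IPC}(\ux)$, and a formula in $\ux$ belongs to $L$ iff it holds throughout $X_L(\ux)$. A subset is \emph{definable} if it is the set of points forcing some formula. We use two standard facts.
\begin{itemize}
\item[(C1)] A point of $X_L(\ux)$ that forces $\chi$ and refutes $\chi'$ sees a point that is maximal with this property. In particular, every point sees a final point.
\item[(C2)] Let $w\in X_L(\ux)$ and let $f$ be a p-morphism from $\up w$ onto a finite frame $F$. If the inverse image of each upset of $F$ is the intersection of $\up w$ with a definable set, then $F$ is an $L$-frame.
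\end{itemize}
The first follows from Zorn's lemma and the second from the closure of $L$ under substitution.

The theories of the points of finite models over $\ux$ form the \emph{universal model} $U(\ux)\subseteq X_{\IPC}(\ux)$. Its main properties are classical~\cite{Bel,Bez,CZ}; see~\cite{DG} for the mapping property below viewed as cofreeness among locally finite frames.

\begin{theorem}\label{thm:univ}
\begin{itemize}
\item[{\rm (i)}] For every finite model $M$ over $\ux$, the map sending a point to its theory is a p-morphism $M\to X_{\IPC}(\ux)$ with image in $U(\ux)$.
\item[{\rm (ii)}] For $u\in U(\ux)$, both the finite set $\up u$ and the set of points that do not see $u$ are definable in $X_{\IPC}(\ux)$.
\end{itemize}
\end{theorem}

Let $\sigma$ be a substitution sending the variables $\ux$ to formulas in $\uy$. It turns a model $M$ over $\uy$ into a model $\sigma^*M$ over $\ux$ on the same frame: a point forces $\chi$ in $\sigma^*M$ iff it forces $\sigma\chi$ in $M$. We say that $\sigma$ is a \emph{unifier} of $\varphi(\ux)$ in $L$ if $\sigma\varphi\in L$.

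\begin{definition}
A formula $\psi(\ux)$ is \emph{projective} in $L$ if it has a unifier $\theta$, with values in the formulas in $\ux$, such that $\psi\vdash_L\theta x\leftrightarrow x$ for all $x\in\ux$. Such a $\theta$ is a \emph{projective unifier}.
\end{definition}

Equivalently, the quotient of the free $L$-algebra on $\ux$ by the filter generated by $\psi$ is a projective $L$-algebra.

\begin{definition}
A logic $L$ \emph{has projective approximations} if for every $\varphi(\ux)$ there is a finite set $\Pi$ of projective formulas in $\ux$ such that $\psi\vdash_L\varphi$ for all $\psi\in\Pi$, and every unifier of $\varphi$ unifies some member of $\Pi$. If $\Pi$ is allowed to be infinite, we say that $L$ has \emph{weak} projective approximations.
\end{definition}

The following criterion is Ghilardi's~\cite{G99}. His argument for $\IPC$ applies to any logic with the fmp; we reproduce it in the Appendix.

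\begin{theorem}\label{thm:ext}
Let $L$ have the fmp. Suppose that every finite rooted $L$-model in which $\psi$ holds at all points other than the root can be turned into a model of $\psi$ by changing the valuation at the root only. Then $\psi$ is projective in $L$.
\end{theorem}

\section{Profiles and Trees}\label{sec:trees}

In this section we introduce the logics that occur in the classification. We then show how they bound an arbitrary intermediate logic.

\begin{definition}
The \emph{profile} of a point of a finite frame is $(a,b)$, where $a$ is the number of its non-final immediate successors and $b$ is the number of its final immediate successors. We put
$$(a,b)\sqsubseteq(a',b')\quad\text{iff}\quad a\le a'\ \text{ and }\ a+b\le a'+b'.$$
A \emph{lower set} is a nonempty subset of $\NN^2$ that is downward closed under $\sqsubseteq$. For any $I\subseteq\NN^2$ containing $(0,0)$, an \emph{$I$-tree} is a finite rooted tree all of whose points have profiles in $I$. The logic of all $I$-trees is denoted by $\LL(I)$.
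\end{definition}

\begin{lemma}\label{lem:frames}
Let $I$ be a lower set. A finite rooted frame $F$ is an $\LL(I)$-frame iff all its points have profiles in $I$.
\end{lemma}

\begin{proof}
Unravelling $F$ along the immediate successor relation gives a tree that has the same profiles and maps p-morphically onto $F$. This proves one direction.

Conversely, let $F$ be an $\LL(I)$-frame. Then some $I$-tree refutes $J(F)$, so there is a p-morphism $f$ from an $I$-tree onto $F$. Given $w\in F$, choose $w'$ maximal in $f^{-1}(w)$. If $u$ is an immediate successor of $w$, some immediate successor $u'$ of $w'$ sees a point of $f^{-1}(u)$. Then $w<f(u')\le u$, so $f(u')=u$. If $u$ is not final, neither is $u'$. Hence the profile of $w$ is $\sqsubseteq$ that of $w'$.
\end{proof}

\begin{example}\label{ex:lower}
We have $\LL(\NN^2)=\IPC$. The lower sets $\{(a,b)\mid a+b\le n\}$, for $n\ge2$, give the Gabbay--de Jongh logics~\cite{GdJ}. Two further lower sets will be important:
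$$B=\{(0,b)\mid b\in\NN\}\cup\{(1,0)\},\qquad C=\{(a,b)\mid a\le1\}.$$
The finite rooted frames of $\LL(B)$ are the \emph{brooms}. These are the one-point frame and the frames made of a chain of $h\ge1$ points with $n\ge1$ final points above it. A pair $(a,b)$ lies outside $B$ iff $a\ge1$ and $a+b\ge2$, that is, iff $(1,1)\sqsubseteq(a,b)$. In a finite rooted frame of $\LL(C)$ the non-final points form a chain.
\end{example}

\begin{lemma}\label{lem:loctab}
$\LL(C)$ is locally tabular, and hence so is its extension $\LL(B)$.
\end{lemma}

\begin{proof}
By the fmp and Theorem~\ref{thm:univ}, it suffices to bound the size of the finite rooted $\LL(C)$-models in $n$ variables in which distinct points have distinct theories. Such a model has at most $2^n$ final points. If $w<w'$ are consecutive non-final points, then $w$ either forces fewer variables or sees more final points than $w'$, since otherwise the two would have the same theory. So there are at most $n+2^n$ non-final points.
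\end{proof}

We test a logic against the following frames. Let $K_{a,b}$ consist of a root, its immediate successors $u_1,\dots,u_a,v_1,\dots,v_b$ and, if $a>0$, one more point $e$ lying above all the $u_i$. The points $v_j$ and $e$ are final. Thus $K_{0,b}$ is a fork and $K_{2,0}$ is the four-element rhombus. For an intermediate logic $L$, put
$$I(L)=\{(a,b)\mid K_{a,b}\text{ is an $L$-frame}\}.$$

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[{\rm (i)}] If $(a,b)\in I(L)$, $a'\le a$ and $b'\le b$, then $(a',b')\in I(L)$.
\item[{\rm (ii)}] If $I$ is a lower set, then $I(\LL(I))=I$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), fix the points of $K_{a',b'}$ and send all other points of $K_{a,b}$ to a single final point of $K_{a',b'}$, chosen to be $e$ if $a'>0$. This is a surjective p-morphism. Claim (ii) follows from Lemma~\ref{lem:frames}, because the root of $K_{a,b}$ has profile $(a,b)$ and all its other profiles are $\sqsubseteq(a,b)$.
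\end{proof}

Given finitely many formulas in $\ux$, let $\Sigma$ be the least set that is closed under subformulas and contains these formulas and $\neg x$ for every $x\in\ux$. The \emph{type} $\tp(w)$ of a point in a model over $\ux$ is the set of members of $\Sigma$ that it forces. Types are ordered by inclusion. For $t\subseteq\Sigma$, the formula
$$\nu_t:=\bigwedge t\to\bigvee(\Sigma\setminus t)$$
is refuted exactly at the points that see a point of type $t$.

A type is \emph{classical} if it contains $x$ or $\neg x$ for each $x\in\ux$. Final points have classical types. A point of classical type has the theory of a one-point model, so classical types are maximal among types. The \emph{profile} of an antichain of types is $(a,b)$, where $a$ counts its non-classical members and $b$ its classical ones.

For a point $w$, let $S(w)$ be the antichain of the minimal elements of $\{\tp(u)\mid u>w\}$.

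\begin{lemma}\label{lem:det}
The type of $w$ is determined by $S(w)$ and by the set of variables that $w$ forces.
\end{lemma}

\begin{proof}
Argue by induction on the members of $\Sigma$. An implication $\chi\to\chi'$ in $\Sigma$ holds at $w$ iff it belongs to every member of $S(w)$ and $w$ either refutes $\chi$ or forces $\chi'$. The other connectives are evaluated at $w$ itself.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $w$ be a point of a finite or canonical model, and let $S(w)$ have profile $(a,b)$. There is a p-morphism $f$ from $\up w$ onto $K_{a,b}$ such that, for $u>w$, the value $f(u)$ depends only on $\tp(u)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_a$ be the non-classical members of $S(w)$, and $c_1,\dots,c_b$ the classical ones. Send $w$ to the root. Send a point $u>w$ to $u_i$ if $\tp(u)=s_i$, to $v_j$ if $\tp(u)=c_j$, and to $e$ otherwise. In the last case $\tp(u)$ properly contains a member of $S(w)$, which cannot be classical. So $a>0$ and $e$ exists.

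Let $w<u\le u'$. If $\tp(u')\in S(w)$, then $\tp(u)=\tp(u')$ by minimality. The same equality holds if $\tp(u)$ is classical. Therefore either $f(u')=f(u)$, or $f(u)$ is some $u_i$ and $f(u')=e$. Moreover, a point of type $s_i$ sees a final point. The type of the latter properly contains $s_i$, so it is sent to $e$. Thus $f(\up u)=\up f(u)$ for $u>w$. The map $f$ is also onto, which gives the same equality for $w$.
\end{proof}

The next proof is a selective filtration into trees, as in~\cite{GdJ}. Lemma~\ref{lem:shape} controls the profiles that it produces.

\begin{theorem}\label{thm:bound}
Every intermediate logic $L$ contains $\LL(I(L))$.
\end{theorem}

\begin{proof}
Let $\varphi(\ux)\notin L$ and form $\Sigma$ from $\varphi$. We show that each type $t$ occurring in $X_L(\ux)$ is the type of the root of a model on an $I(L)$-tree. This suffices, because some such type omits $\varphi$. We may assume that the claim holds for the types properly containing $t$.

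By (C1) there is a maximal point $w$ of type $t$. Let $(a,b)$ be the profile of $S(w)$ and take $f$ as in Lemma~\ref{lem:shape}. Since $w$ is the only point of type $t$ in $\up w$, the value of $f$ at any point depends only on its type. Let $V$ be the inverse image of an upset of $K_{a,b}$. Then $V$ is defined within $\up w$ by the conjunction of the formulas $\nu_{\tp(u)}$ for $u\in\up w\setminus V$. By (C2) we get $(a,b)\in I(L)$.

Each member of $S(w)$ properly contains $t$, so it is realized at the root of an $I(L)$-tree. For the classical members we use one-point trees. For the others the root is necessarily non-final. Put a new root, forcing the same variables as $w$, below the disjoint union of these models. It has profile $(a,b)$, and it has type $t$ by Lemma~\ref{lem:det}.
\end{proof}

\begin{corollary}\label{cor:ax}
Let $I$ be a lower set. Then $\LL(I)$ is axiomatized over $\IPC$ by the formulas $J(K_{a,b})$, where $(a,b)$ ranges over the finitely many coordinatewise minimal pairs outside $I$.
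\end{corollary}

\begin{proof}
There are finitely many such pairs by Dickson's lemma. Let $L$ be the logic they axiomatize. Lemma~\ref{lem:K}(ii) gives $L\subseteq\LL(I)$, and Lemma~\ref{lem:K}(i) gives $I(L)\subseteq I$. By Theorem~\ref{thm:bound}, $\LL(I)\subseteq\LL(I(L))\subseteq L$.
\end{proof}

\section{Logics with Projective Approximations}\label{sec:main}

For finite rooted frames $F_1,\dots,F_a$, let $\langle F_1,\dots,F_a;b\rangle$ be the frame obtained by putting a new root below the disjoint union of the $F_i$ and of $b$ isolated points.

\begin{definition}
A logic $L$ has the \emph{gluing property} if $\langle F_1,\dots,F_a;b\rangle$ is an $L$-frame whenever $(a,b)\in I(L)$, $a+b\ge2$, and $F_1,\dots,F_a$ are finite rooted $L$-frames.
\end{definition}

We first show that this property is necessary. A single instance of it appears in~\cite[Thm.~9]{G04} as a necessary condition for finitary unification in locally finite varieties.

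\begin{proposition}\label{prop:nec}
A logic with weak projective approximations has the gluing property.
\end{proposition}

\begin{proof}
Let $(a,b)\in I(L)$ with $a+b\ge2$, and let $F_1,\dots,F_a$ be finite rooted $L$-frames. For $a=0$ the frame in question is $K_{0,b}$, so let $a\ge1$. The two-element chain is then an $L$-frame. We may replace each one-point $F_i$ by this chain and take a p-morphic image at the end. So assume that every $F_i$ has at least two points.

Let $G$ be $K_{a,b}$ without its root, and let $G_0=\{u_1,\dots,u_a,v_1,\dots,v_b\}$. Take variables $\ux=\{x_g\mid g\in G\}$, and make $x_g$ true exactly on $\up g$. Distinct points of $G_0$ force disjoint sets of variables, and there are at least two of them. Hence there is \emph{only one} model $M$ on $K_{a,b}$ extending this valuation of $G$, and its root forces no variable. Put
$$\alpha:=\bigvee_{g\in G}x_g,\qquad \beta:=\bigvee_{m\in G_0}(x_m\to x_e),\qquad \varphi:=(\beta\to\alpha)\to\alpha .$$
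The root of $M$ refutes $\alpha$ and $\beta$, while all other points force $\alpha$. So the root of $M$ refutes $\varphi$.

Let $P$ be $\langle F_1,\dots,F_a;b\rangle$ without its root. Define a surjective p-morphism $\pi:P\to G$ by sending the root of $F_i$ to $u_i$, the other points of $F_i$ to $e$, and the isolated points bijectively to the $v_j$. Take variables $\uy=\{y_p\mid p\in P\}$, and make $y_p$ true exactly on $\up p$. Distinct points of $P$ then have distinct theories, and $P$ is an $L$-frame. By Theorem~\ref{thm:univ} we may identify $P$ with an upset of $X_L(\uy)$, and all upsets of $P$ are definable. Let $\sigma x_g$ be a formula defining $\pi^{-1}(\up g)$ in $X_L(\uy)$. In particular, $\sigma\alpha$ defines $P$.

We claim that $\sigma$ does not unify $\varphi$. Otherwise $\sigma$ unifies a projective formula $\psi(\ux)$ with $\psi\vdash_L\varphi$. Then $\psi$ holds throughout $\sigma^*P$. Since $\pi:\sigma^*P\to G$ is a surjective p-morphism preserving valuations, $\psi$ holds throughout $G$. Let $\theta$ be a projective unifier of $\psi$. As $K_{a,b}$ is an $L$-frame, $\theta^*M$ is a model of $\psi$ that agrees with $M$ on $G$. By uniqueness, $\theta^*M=M$. So $M$ is a model of $\psi$, and hence of $\varphi$, a contradiction.

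Therefore some point of $X_L(\uy)$ forces $\sigma(\beta\to\alpha)$ and refutes $\sigma\alpha$. By (C1) there is a maximal such point $w$. Then $w\notin P$, and every point strictly above $w$ lies in $P$. Moreover, $w$ refutes $\sigma\beta$. So for each $m\in G_0$ it sees a point that forces $\sigma x_m$ and refutes $\sigma x_e$, and this can only be the unique point of $\pi^{-1}(m)$. These points are all the minimal points of $P$. Thus $\up w=\{w\}\cup P$ is isomorphic to $\langle F_1,\dots,F_a;b\rangle$, which is an $L$-frame by (C2).
\end{proof}

For the converse we follow the strategy of~\cite{G99,GI}, in a form that will also serve in Section~\ref{sec:adm}. Fix $\Sigma$ as in Section~\ref{sec:trees}. A type $t$ \emph{completes} an antichain $S$ of types if $t=\tp(w)$ and $S=S(w)$ for some point $w$ of some model. Every type $s$ completes $\{s\}$: below a root of type $s$, add a new root forcing the same variables.

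\begin{definition}
A set $R$ of types is \emph{$L$-closed} if every antichain $S\subseteq R$ whose profile is in $I(L)$ is completed by a member of $R$.
\end{definition}

For a set $R$ of types, put $\psi_R:=\bigwedge\{\nu_t\mid t\subseteq\Sigma,\ t\notin R\}$. A point forces $\psi_R$ iff all the points that it sees have types in $R$. Consequently $\psi_R\vdash_{\IPC}\chi$ whenever $\chi$ belongs to every member of $R$.

\begin{lemma}\label{lem:closed}
If $L$ has the fmp and $R$ is $L$-closed, then $\psi_R$ is projective in $L$.
\end{lemma}

\begin{proof}
Take a finite $L$-model with root $w$ in which all other points force $\psi_R$. Then $S(w)\subseteq R$, and the profile of $S(w)$ lies in $I(L)$ by Lemma~\ref{lem:shape}. Let $t\in R$ complete $S(w)$. Since $t$ is contained in every member of $S(w)$, we may change the valuation at $w$ so that $w$ forces exactly the variables in $t$. By Lemma~\ref{lem:det}, $w$ then has type $t$, so it forces $\psi_R$. Now apply Theorem~\ref{thm:ext}.
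\end{proof}

\begin{proposition}\label{prop:suff}
A logic with the fmp and the gluing property has projective approximations.
\end{proposition}

\begin{proof}
Given $\varphi$, form $\Sigma$ from $\varphi$. For a unifier $\sigma$ of $\varphi$, let $R$ be the set of types that occur in the models $\sigma^*N$, where $N$ is a finite $L$-model. Each of these types contains $\varphi$, so $\psi_R\vdash_L\varphi$. By the fmp, $\sigma$ unifies $\psi_R$. There are only finitely many possible sets $R$, so by Lemma~\ref{lem:closed} it remains to show that $R$ is $L$-closed.

Let $S\subseteq R$ be an antichain with profile $(a,b)\in I(L)$. If $S$ is empty, it is completed by the type of $\sigma^*N$ for any one-point model $N$. If $S=\{s\}$, it is completed by $s$.

Suppose that $a+b\ge2$. For each $s\in S$, choose a finite rooted $L$-model $N_s$ such that the root of $\sigma^*N_s$ has type $s$. If $s$ is classical, we can pass to a final point and so take $N_s$ to be a one-point model. Put a root $w$ forcing no variable below the disjoint union of the $N_s$. By the gluing property the result $N$ is an $L$-model. In $\sigma^*N$ we have $S(w)=S$ and $\tp(w)\in R$.
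\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
The following conditions are equivalent for an intermediate logic $L$:
\begin{itemize}
\item[{\rm (i)}] $L$ has projective approximations;
\item[{\rm (ii)}] $L$ has weak projective approximations;
\item[{\rm (iii)}] $L$ has the gluing property;
\item[{\rm (iv)}] either $L\supseteq\LL(B)$, or $L=\LL(I)$ for a lower set $I$ containing $(1,1)$.
\end{itemize}
The two cases of {\rm (iv)} are disjoint. The first consists of the logics of nonempty classes of brooms. In the second, $I$ is uniquely determined by $L$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Proposition~\ref{prop:nec}.

(iii)$\Rightarrow$(iv). Put $I=I(L)$. If $I\subseteq B$, then $L\supseteq\LL(I)\supseteq\LL(B)$ by Theorem~\ref{thm:bound}. Otherwise $I$ contains a pair $(a_0,b_0)$ with $a_0\ge1$ and $a_0+b_0\ge2$. For every finite rooted $L$-frame $F$, the frame $\langle F,\dots,F;b_0\rangle$, with $a_0$ copies of $F$, is an $L$-frame. It maps p-morphically onto $\langle F;0\rangle$: identify the copies of $F$, and send the $b_0$ extra points to a final point of $F$. Hence $\langle F;0\rangle$ is an $L$-frame.

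It follows that the conclusion of the gluing property holds for \emph{all} $(a,b)\in I$, including those with $a+b\le1$. By induction on height, every $I$-tree is an $L$-frame. So $L\subseteq\LL(I)$, and Theorem~\ref{thm:bound} gives equality.

To see that $I$ is a lower set, let $(0,0)\ne(a',b')\sqsubseteq(a,b)\in I$, and let $D$ be the two-element chain. The frame $\langle D,\dots,D;b\rangle$, with $a$ copies of $D$, is an $L$-frame with $a+b$ branches. Send $a'$ copies of $D$ onto the chains $u_i<e$ of $K_{a',b'}$. Send $b'$ of the remaining branches to the points $v_j$, and all other branches to a final point. This is a surjective p-morphism, so $(a',b')\in I$. In particular $(1,1)\in I$.

(iv)$\Rightarrow$(i). By Proposition~\ref{prop:suff} it suffices to check the fmp and the gluing property. If $L\supseteq\LL(B)$, the fmp follows from Lemma~\ref{lem:loctab}. Also $I(L)\subseteq B$, so the gluing property concerns only pairs with $a=0$, where it holds by the definition of $I(L)$. If $L=\LL(I)$, the fmp holds by definition. The gluing property follows from Lemmas~\ref{lem:frames} and~\ref{lem:K}(ii), since the root of $\langle F_1,\dots,F_a;b\rangle$ has profile $\sqsubseteq(a,b)$.

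The last assertions follow from Lemmas~\ref{lem:frames}, \ref{lem:loctab} and~\ref{lem:K}(ii).
\end{proof}

\begin{corollary}\label{cor:count}
There are exactly $\aleph_0$ intermediate logics with projective approximations. Each of them has the fmp, is finitely axiomatizable, and is decidable.
\end{corollary}

\begin{proof}
The fmp was checked above. For $\LL(I)$, finite axiomatizability is Corollary~\ref{cor:ax}. An extension $L$ of $\LL(B)$ is determined by its finite rooted frames, so it is axiomatized over $\LL(B)$ by the Jankov formulas of the brooms that are not $L$-frames. The broom with parameters $(h,n)$ maps p-morphically onto each broom with coordinatewise smaller parameters. By Dickson's lemma, finitely many of these axioms suffice.

A finitely axiomatizable logic with the fmp is decidable, and there are only countably many such logics. There are infinitely many lower sets containing $(1,1)$.
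\end{proof}

\begin{corollary}\label{cor:dec}
It is decidable, given a classical tautology $\chi$, whether the logic $L=\IPC+\chi$ has projective approximations.
\end{corollary}

\begin{proof}
Let $\chi$ have $n$ variables and put $N=2^n$. In a model on $K_{a,b}$ we can identify the points $u_i$ having equal valuations, and likewise the points $v_j$. Together with Lemma~\ref{lem:K}(i), this shows that
$$(a,b)\in I(L)\quad\text{iff}\quad K_{\min(a,N),\,\min(b,N)}\text{ validates }\chi .$$
So a definition of $I(L)$ in Presburger arithmetic can be computed from $\chi$. In particular, we can decide whether $I(L)\subseteq B$ and whether $I(L)$ is a lower set.

By Theorems~\ref{thm:bound} and~\ref{thm:main}, $L$ has projective approximations iff either $I(L)\subseteq B$, or $I(L)$ is a lower set and $\chi\in\LL(I(L))$. To decide the last condition, search simultaneously for a derivation of $\chi$ from the axioms of Corollary~\ref{cor:ax} and for an $I(L)$-tree refuting $\chi$.
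\end{proof}

\begin{example}
If a logic with projective approximations has the rhombus $K_{2,0}$ as a frame, then it has every finite binary tree as a frame. This excludes the logic of weak excluded middle, the logics of Scott, Kreisel--Putnam and Medvedev, the logics of depth at most $n$ for $n\ge3$, and the logics of width at most $n$ for $n\ge2$. In the positive direction, the lower sets $\{(a,b)\mid a\le n\}$, for $n\ge1$, give logics of unbounded branching and depth, different from $\IPC$, that have projective approximations.
\end{example}

\section{Admissible Rules}\label{sec:adm}

A \emph{rule} is a pair $\Gamma/\Delta$ of finite sets of formulas. It is \emph{admissible} in $L$ if every common unifier of $\Gamma$ unifies some member of $\Delta$. It is \emph{derivable} over $L$ from a set $\mathcal B$ of rules if it can be obtained by weakening and cut from the rules $\chi/\chi$, the theorems of $L$, modus ponens and the substitution instances of $\mathcal B$. We call $\mathcal B$ a \emph{basis} if the rules derivable from it are exactly the admissible ones. This multiple-conclusion setting, and the plan of the next proof, are taken from~\cite{Jer}.

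Writing $\delta$ for $p_1\vee\dots\vee p_a\vee q_1\vee\dots\vee q_b$, consider the rules
$$(V_{a,b})\qquad \frac{(\delta\to r)\to\delta}{r\to p_1,\ \dots,\ r\to p_a,\ \ r\to\neg\neg q_1,\ \dots,\ r\to\neg\neg q_b}\,.$$
For $b=0$ these are a form of Visser's rules. For $a=0$ they correspond to the weak Visser rules of~\cite{Gou}. The following theorem extends the basis theorems of~\cite{Iem,GI,Gou} to all logics with projective approximations.

\begin{theorem}\label{thm:basis}
Let $L$ have projective approximations. Then $\bot/\emptyset$ and the rules $V_{a,b}$, for $(a,b)\in I(L)$ with $a+b\ge2$, form a basis for the admissible rules of $L$. Admissibility in $L$ is decidable.
\end{theorem}

\begin{proof}
The rule $\bot/\emptyset$ is admissible because $L$ is consistent. Suppose that $\sigma$ unifies no conclusion of $V_{a,b}$. By the fmp, for each $i$ there is a finite $L$-model whose root forces $\sigma r$ and refutes $\sigma p_i$. For each $j$ there is a one-point model that forces $\sigma r$ and refutes $\sigma q_j$. Put a root forcing no variable below the disjoint union of these models. The result is an $L$-model by the gluing property. Its root refutes $\sigma\delta$ and forces $\sigma(\delta\to r)$, so $\sigma$ does not unify the premise. Thus $V_{a,b}$ is admissible.

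Conversely, let $\Gamma/\Delta$ be an underivable rule in the variables $\ux$. By cut and Zorn's lemma there is a set of formulas $T\supseteq L\cup\Gamma$ with the following properties: it is closed under modus ponens, it is disjoint from $\Delta\cup\{\bot\}$, and it contains a conclusion of each instance of our rules $V_{a,b}$ whose premise it contains. Let $Y$ be the upset of $X_L(\ux)$ consisting of the points that force all members of $T$ in the variables $\ux$. Then $Y$ is nonempty, and a formula in $\ux$ lies in $T$ iff it holds throughout $Y$. Form $\Sigma$ from $\Gamma\cup\Delta$, and let $R$ be the set of types occurring in $Y$.

We claim that $R$ is $L$-closed. The empty antichain is completed by the type of any final point of $Y$, and singletons are completed by their own members. Let $S\subseteq R$ be an antichain with profile $(a,b)\in I(L)$ and $a+b\ge2$. In $V_{a,b}$, take
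\begin{itemize}
\item for $r$, the formula $\bigvee_{s\in S}\bigwedge s$;
\item for the $p_i$, the formulas $\nu_s$ with $s\in S$ non-classical;
\item for the $q_j$, the formulas $\nu_s$ with $s\in S$ classical.
\end{itemize}
The conclusion corresponding to $s$ fails at a point of $Y$ of type $s$, chosen final if $s$ is classical. So the premise is not in $T$, and some point of $Y$ forces $\delta\to r$ and refutes $\delta$. This point sees all the types in $S$. Since $S$ is an antichain with at least two members, the point refutes $r$.

By (C1) it sees a maximal point $w$ that forces $\delta\to r$ and refutes $r$. Then $w\in Y$, and every point strictly above $w$ forces $r$, so its type contains a member of $S$. Also $w$ refutes $\delta$ and $r$, so every member of $S$ occurs strictly above $w$. Hence $S(w)=S$, which proves the claim.

By Lemma~\ref{lem:closed}, $\psi_R$ has a projective unifier $\theta$. Every type in $R$ contains $\Gamma$, so $\theta$ unifies $\Gamma$. If $\theta$ unified some $\chi\in\Delta$, then $\psi_R\vdash_L\theta\chi\leftrightarrow\chi$ would give $\psi_R\vdash_L\chi$. Since $\psi_R\in T$, we would get $\chi\in T$, which is false. So $\Gamma/\Delta$ is not admissible.

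Finally, $L$ and $I(L)$ are decidable by Corollary~\ref{cor:count}. The basis lets us enumerate the admissible rules, and a search through substitutions enumerates the inadmissible ones.
\end{proof}

\section{Subalgebras of Free Algebras}\label{sec:sub}

Every finitely generated subalgebra of a free Heyting algebra is projective~\cite{G99}. We now determine the varieties of Heyting algebras that share this analogue of the Nielsen--Schreier theorem.

For a substitution $\sigma$ defined on $\ux$, let $\Phi_\sigma$ be the filter of all formulas in $\ux$ that $\sigma$ unifies. The finitely generated subalgebras of free $L$-algebras are, up to isomorphism, the quotients of finitely generated free algebras by such filters. The quotient by $\Phi_\sigma$ is projective iff $\Phi_\sigma$ is generated by a projective formula. Indeed, a section of the quotient map gives a substitution $\theta$ that unifies all of $\Phi_\sigma$ and satisfies $\theta x\leftrightarrow x\in\Phi_\sigma$ for $x\in\ux$. The conjunction of these equivalences is then a projective generator of $\Phi_\sigma$.

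Projective approximations alone do not guarantee that $\Phi_\sigma$ has a generator.

\begin{proposition}\label{prop:nonprincipal}
Let $L=\LL(I)$, where $I\ne\NN^2$ is a lower set containing $(2,0)$. There is a substitution $\sigma$ on four variables such that $\Phi_\sigma$ is not a principal filter.
\end{proposition}

\begin{proof}
Since $(a,b)\sqsubseteq(a+b,0)$ and $I\ne\NN^2$, there is a greatest $k$ with $(k,0)\in I$, and $k\ge2$. By Lemma~\ref{lem:frames}, a point of a finite $L$-frame has at most $k$ non-final immediate successors. For variables $y_1,\dots,y_k$, put $\kappa_i:=\bigl(\bigwedge_{j\ne i}y_j\bigr)\to y_i$, and define
$$\sigma r:=r,\qquad \sigma p_1:=\bigwedge_i\kappa_i,\qquad \sigma p_2:=\bigwedge_{i<j}(\kappa_i\vee\kappa_j),\qquad \sigma p_3:=\bigvee_i\kappa_i .$$
Suppose that $\psi$ generates $\Phi_\sigma$, and form $\Sigma$ from $\psi$.

The model $U(\{r\})$ is the Rieger--Nishimura ladder. It is infinite, it has two final points, and each of its points has at most two immediate successors. Make $p_1,p_2,p_3$ true throughout the ladder. Infinitely many of its points share a type, and each point sees finitely many points. So there are points $c,d$ of the same type such that $d$ is non-final and $d\notin\up c$.

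Let $M_1$ be obtained by putting a chain $z<m$ below $\up c$, where $m$ forces just the variables $p_2,p_3$ and $z$ forces no variable. Let $M_2$ be obtained from $M_1$ by adding a disjoint copy of $\up d$, seen from $z$ and from no other point of $M_1$. Both are $L$-models by Lemma~\ref{lem:frames}. Since $\tp(m)\subseteq\tp(c)=\tp(d)$, we have $S(z)=\{\tp(m)\}$ in both. By Lemma~\ref{lem:det}, their roots have the same type.

Next, let $N$ have a root forcing no variable, with $k$ immediate successors $m_1,\dots,m_k$, each lying below its own copy of $\up c$. On these copies make all the $y_j$ true and keep the valuation of $r$. At $m_i$ make exactly the $y_j$ with $j\ne i$ true. Then $N$ is an $L$-model, and identifying its branches gives a valuation-preserving p-morphism from $\sigma^*N$ onto $M_1$. So $M_1$ is a model of $\psi$. Hence $M_2$ is a model of $\psi$, and therefore of all of $\Phi_\sigma$.

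By Theorem~\ref{thm:univ} there is a formula $\chi$ that fails at a point of a finite model iff this point sees a point with the theory of the root of $M_2$. It fails in $M_2$, so $\sigma\chi\notin L$. Thus there are a finite $L$-model $N'$ and a point $w$ whose theory in $\sigma^*N'$ is that of the root of $M_2$. Choose $w$ maximal with this property. By Theorem~\ref{thm:univ}(i), the theories occurring strictly above $w$ in $\sigma^*N'$ are exactly those of the non-root points of $M_2$. In particular, all points strictly above $w$ force $\sigma p_2$ in $N'$.

The point $w$ refutes every $\kappa_i$. So for each $i$ it sees a point that refutes $y_i$ and forces all the other $y_j$. That point forces $\kappa_j$ for $j\ne i$, so it lies strictly above $w$. Hence some immediate successor $w_i$ of $w$ refutes $\kappa_i$. The points $w_1,\dots,w_k$ are distinct because they force $\sigma p_2$. They refute $\sigma p_1$, so in $\sigma^*N'$ they have the theory of $m$. Therefore they are non-final, and none of them sees a point with the theory of $d$.

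However, some point strictly above $w$ does have the theory of $d$, and such a point is non-final. So $w$ has a further non-final immediate successor. This contradicts the choice of $k$.
\end{proof}

\begin{theorem}\label{thm:schreier}
Every finitely generated subalgebra of a free $L$-algebra is projective if and only if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $L=\IPC$;
\item[{\rm (ii)}] $L\supseteq\LL(B)$;
\item[{\rm (iii)}] $L=\LL(I)$ for a lower set $I$ with $(1,1)\in I\subseteq C$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that all these subalgebras are projective. If $\sigma$ unifies $\varphi$, then a projective generator of $\Phi_\sigma$ implies $\varphi$ and is unified by $\sigma$. So $L$ has weak projective approximations. By Theorem~\ref{thm:main}, either (ii) holds or $L=\LL(I)$ for a lower set $I$ containing $(1,1)$. If $I\not\subseteq C$, then $(2,0)\in I$, and Proposition~\ref{prop:nonprincipal} forces $I=\NN^2$.

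Conversely, in each of the three cases $L$ has projective approximations and every $\Phi_\sigma$ is principal. In (ii) and (iii) the latter follows from Lemma~\ref{lem:loctab}. In (i) it follows from Pitts' theorem~\cite{Pit}, by which the consequences in $\ux$ of any formula form a principal filter. Apply this to $\bigwedge_{x\in\ux}(x\leftrightarrow\sigma x)$, with the variables in the values of $\sigma$ renamed apart from $\ux$.

Let $\varphi$ generate $\Phi_\sigma$. Then $\sigma$ unifies a projective formula $\psi$ with $\psi\vdash_L\varphi$. So $\psi$ belongs to $\Phi_\sigma$ and generates it.
\end{proof}

\begin{remark}
Among the logics of Theorem~\ref{thm:schreier}, $\IPC$ is the only one that is not locally tabular. It is also the only one with the disjunction property. All the others contain $(r\to p\vee\neg p)\vee(\neg r\to p\vee\neg p)$, because the non-final points of their finite rooted frames form a chain. The disjunction property would give $p\vee\neg p$, and then $p$ or $\neg p$.
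\end{remark}

\section{Conclusions}

We have located the exact range of the method of projective approximations among intermediate logics. Apart from the logics of brooms, a logic in this range is determined by which of the frames $K_{a,b}$ it admits. The same data give its axioms and its admissible rules.

Finitary unification is a strictly weaker property. The logic of weak excluded middle, for instance, is unitary~\cite{G99} but is not on our list. Dzik, Kost and Wojtylak~\cite{DKW25} conjecture that no intermediate logic has infinitary unification type. We do not settle this conjecture. The equivalence of (i) and (ii) in Theorem~\ref{thm:main} confirms it for the logics with weak projective approximations.

\begin{thebibliography}{99}

\bibitem{G99} S. Ghilardi. Unification in intuitionistic logic. \emph{J. Symbolic Logic} 64 (1999), 859--880.

\bibitem{Iem} R. Iemhoff. On the admissible rules of intuitionistic propositional logic. \emph{J. Symbolic Logic} 66 (2001), 281--294.

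\bibitem{GI} J. P. Goudsmit and R. Iemhoff. On unification and admissible rules in Gabbay--de Jongh logics. \emph{Ann. Pure Appl. Logic} 165 (2014), 652--672.

\bibitem{Gou} J. P. Goudsmit. The admissible rules of $\mathsf{BD}_2$ and $\mathsf{GSc}$. \emph{Notre Dame J. Formal Logic} 59 (2018), 325--353.

\bibitem{Wro} A. Wro\'nski. Transparent unification problem. \emph{Rep. Math. Logic} 29 (1995), 105--107.

\bibitem{G04} S. Ghilardi. Unification, finite duality and projectivity in varieties of Heyting algebras. \emph{Ann. Pure Appl. Logic} 127 (2004), 99--115.

\bibitem{DKW22} W. Dzik, S. Kost and P. Wojtylak. Finitary unification in locally tabular modal logics characterized. \emph{Ann. Pure Appl. Logic} 173 (2022), 103072.

\bibitem{DKW25} W. Dzik, S. Kost and P. Wojtylak. Unification types and union splittings in intermediate logics. \emph{Ann. Pure Appl. Logic} 176 (2025), 103508.

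\bibitem{CZ} A. Chagrov and M. Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{Bel} F. Bellissima. Finitely generated free Heyting algebras. \emph{J. Symbolic Logic} 51 (1986), 152--165.

\bibitem{Bez} N. Bezhanishvili. \emph{Lattices of Intermediate and Cylindric Modal Logics}. PhD thesis, University of Amsterdam, 2006.

\bibitem{DG} M. De Berardinis and S. Ghilardi. Profiniteness, monadicity and universal models in modal logic. arXiv:2305.04592, 2023.

\bibitem{GdJ} D. M. Gabbay and D. H. J. de Jongh. A sequence of decidable finitely axiomatizable intermediate logics with the disjunction property. \emph{J. Symbolic Logic} 39 (1974), 67--78.

\bibitem{Jer} E. Je\v{r}\'abek. Admissible rules of modal logics. \emph{J. Logic Comput.} 15 (2005), 411--431.

\bibitem{Pit} A. M. Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{J. Symbolic Logic} 57 (1992), 33--52.

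\end{thebibliography}

\section{Appendix}

This appendix justifies the two background theorems of Section~\ref{sec:review} in the form in which we used them.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The usual statements are relative to $U(\ux)$ \cite[Ch.~3]{Bez}. The theory map of a finite model is a p-morphism into $U(\ux)$. For $u\in U(\ux)$, the finite set $V=\up u\cap U(\ux)$ is defined within $U(\ux)$ by a de Jongh formula $\gamma_u$.

Suppose that a point $z\in X_{\IPC}(\ux)\setminus V$ forces $\gamma_u$. Since $V$ is finite, there are formulas $\chi,\chi'$ such that $z$ forces $\chi$ and refutes $\chi'$, while no point of $V$ does both. Then $\gamma_u\wedge\chi\to\chi'$ holds in all finite models but fails at $z$, contradicting the fmp of $\IPC$.

So $\gamma_u$ defines $V$ in the whole canonical model. In particular $V=\up u$, which gives (i) and the first half of (ii). The points that do not see $u$ are defined by $\gamma_u\to\bigvee_{u'>u}\gamma_{u'}$.
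\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}, following~\cite{G99}]
For $A\subseteq\ux$, let $\theta_A$ send $x$ to $\psi\to x$ if $x\in A$, and to $\psi\wedge x$ otherwise. In passing from $M$ to $\theta_A^*M$, a point that forces $\psi$ keeps its valuation and still forces $\psi$. Any other point receives those variables of $A$ that hold at all the points above it forcing $\psi$.

List the subsets of $\ux$ as $A_1,\dots,A_s$ so that $A_j\subseteq A_i$ implies $i\le j$. Put $\theta=\theta_{A_1}\circ\dots\circ\theta_{A_s}$. Then $\psi\vdash_{\IPC}\theta x\leftrightarrow x$ for all $x\in\ux$. For a finite rooted $L$-model $M$, put $M_0=M$ and $M_i=\theta_{A_i}^*M_{i-1}$, so that $M_s=\theta^*M$. By the fmp it suffices to show that $M_s$ is a model of $\psi$. We argue by induction on the size of $M$.

By the induction hypothesis there is a least $i$ such that $\psi$ holds at all non-root points of $M_i$. By assumption, $M_i$ becomes a model of $\psi$ when its root is given some valuation $A_j$. If $i>0$, some non-root point refutes $\psi$ in $M_{i-1}$, so its valuation in $M_i$ is contained in $A_i$. Then $A_j\subseteq A_i$. In all cases, therefore, $j\ge i$.

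If $M_{j-1}$ is a model of $\psi$, we are done. Otherwise, note that the points forcing $\psi$ in $M_{j-1}$ have the same valuations as in $M_i$, so they force all variables of $A_j$. Hence the root of $M_j$ has valuation $A_j$, while the other points of $M_j$ have their valuations from $M_i$. So $M_j$ is a model of $\psi$, and so is $M_s$.
\end{proof}

\end{document}
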